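\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
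\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Edges and outliers of the deformed semicircle law]{Edges and outliers of the deformed semicircle law for ultra-wide neural networks under a fourth moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conjugate kernel of a two-layer random neural network with $n$ inputs and width $d_1$, centered at its mean, when $d_1/n\to\infty$ at an arbitrary speed. Wang and Zhu proved a deformed semicircle law for this matrix, for a class of Lipschitz activations and for data of bounded spectral norm with pairwise inner products $o(n^{-1/4})$. We prove that the whole spectrum, suitably normalized, approaches the support of the deformed semicircle law in Hausdorff distance. The activation only needs a finite fourth Gaussian moment, the inner products may be of order $1/\log n$, and the spectral norm of the data may diverge. For the eigenvalue distribution, inner products $o(1)$ suffice, and an operator-valued version holds with no orthogonality at all. The moment condition and both orthogonality thresholds are optimal. We deduce the exact constant in the concentration of the kernel, a phase transition for outliers with Gaussian data, and corresponding results for the neural tangent kernel. The proofs rest on a comparison between sums of independent rank-one matrices and their free models that loses no logarithm. The same method removes the logarithmic factor from Tikhomirov's bound for sample covariance matrices with $q\in(2,4]$ moments.
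\end{abstract}

\maketitle

\section{Introduction}

Two Gram matrices govern much of the behavior of a wide neural network near its initialization. The \textit{conjugate kernel} (CK) is formed from the outputs of the last hidden layer, and the \textit{neural tangent kernel} (NTK) \cite{JGH18} from the gradients with respect to the parameters. We consider them for the network
\[
f(X)=\frac{1}{\sqrt{d_1}}\mathbf a^\top\sigma(WX),
\]
where $X=(\x_1,\dots,\x_n)\in\R^{d_0\times n}$ is deterministic and $W\in\R^{d_1\times d_0}$, $\mathbf a\in\R^{d_1}$ are Gaussian. With $Y=\sigma(WX)$, the CK is $Y^\top Y/d_1$, and we denote its mean by $\Phi$. In the \textit{ultra-wide regime} $d_1/n\to\infty$, its fluctuation is described by
\begin{equation}\label{eq:A}
A_n:=\sqrt{\frac{d_1}{n}}\Big(\frac1{d_1}Y^\top Y-\Phi\Big).
\end{equation}

Wang and Zhu \cite[Theorem 2.1]{WZ24} proved that the eigenvalue distribution of $A_n$ converges to a deformed semicircle law. They assume that $\sigma$ is centered and Lipschitz, and either has a bounded second derivative or is piecewise linear. For the data they assume $\|X\|=O(1)$, nearly unit columns, and $\max_{\alpha\ne\beta}|\x_\alpha^\top\x_\beta|=o(n^{-1/4})$. They bound $\|A_n\|$ up to a constant factor and leave the analysis of outliers open \cite[Appendix B]{WZ24}.

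In this paper, we locate the entire spectrum of $A_n$, including its edges, gaps and outliers, throughout the ultra-wide regime. We also replace the hypotheses on $\sigma$ and on the inner products by optimal ones.

\subsection{Spectra of kernel matrices in neural networks}
When $d_1\asymp n$, the CK follows a deformed Marchenko--Pastur law \cite{PW17,LLC18,FW20}. Its outliers were studied in \cite{BP22}, where the role of the second Hermite coefficient of $\sigma$ appears, and in \cite{WWF24}. Local laws and the absence of outliers were recently obtained for all random vectors whose quadratic forms concentrate at the Gaussian rate \cite{FMPW26,MM26}. These works concern the proportional regime. In the ultra-wide regime, \cite{WZ23} allows $n$ to be polynomial in $d_0$ and proves concentration of a normalized CK, with logarithmic losses and without a limiting law.

\subsection{Sample covariance matrices with dependent coordinates}
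The rows of $Y$ are i.i.d., so $A_n$ is a centered sample covariance matrix. For i.i.d.\ entries with four moments, the semicircle law is due to Bai and Yin \cite{BY88}, and the convergence of the largest eigenvalue to Chen and Pan \cite{CP12}. For dependent coordinates, Chafa\"i and Tikhomirov \cite{CT18} proved convergence of the extreme eigenvalues in the proportional regime, under tail conditions on projections of every rank.

If only the $q$-th moments of one-dimensional marginals are bounded, Tikhomirov \cite{Tik18} obtained the correct order of the covariance error for $q>4$. A dimension-free version is in \cite{AZ26}. For $2<q\le4$ his bound contains a logarithmic factor, and he raised the question of whether it can be eliminated. We show that it can.

\subsection{Intrinsic freeness and Fock spaces}
The results of \cite{BBvH23,BvH24,BCSvH} compare the spectrum of a sum of independent matrices with that of an operator-valued semicircular element. Their errors contain the norm of a single summand multiplied by a power of $\log n$. For \eqref{eq:A} that norm is at least of order $\sqrt{n/d_1}$. This route can therefore locate the spectrum in the setting of \cite{WZ24} when $d_1/n$ exceeds a power of $\log n$, but it does not reach slower growth or the fourth moment endpoint.

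We instead represent the random matrix as a deterministic operator made of creation, annihilation and preservation parts. The closest work is \cite{BKNPW26}, which bounds norms of Gaussian series in this way and announces extensions to independent sums. Our Lemma~\ref{lem:cross} is a rank-one, non-Gaussian counterpart of the commutation estimates there. The main new step is the treatment of the preservation part, which is absent in the Gaussian case and is the source of the logarithm. We grade the space by the number of sample vectors that must be deleted to make the others nearly orthogonal, and show that this number is almost conserved. The graph of large inner products behind this grading comes from Tikhomirov's coloring argument \cite{Tik18}. To reach the gaps of the spectrum we use a factorization in the spirit of Lehner \cite{Leh99}.

\subsection{Preliminaries}

\subsubsection*{Notations}
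We write $\Tr$ for the trace, $\tr=\frac1n\Tr$, and $\|\cdot\|$ for Euclidean and operator norms. The eigenvalue distribution of a Hermitian matrix $A$ is $\mu_A$. The L\'evy and Hausdorff distances are $d_L$ and $d_H$. Throughout, $\xi\sim\N(0,1)$ and $\w\sim\N(0,\Id_{d_0})$. The coefficients of $f$ in the orthonormal Hermite basis are $\zeta_k(f)$. We use Gaussian hypercontractivity \cite{Jan97} in the form $\|F\|_{L^q}\le(q-1)^{k/2}\|F\|_{L^2}$, for $q\ge2$ and polynomials $F$ of degree at most $k$ in $\w$. Constants do not depend on $n,d_0,d_1$.

\medskip
The rows of $Y$ are copies of $\y=\sigma(X^\top\w)$, and $\Phi=\E\y\y^\top$. If $\w_i^\top$ is the $i$-th row of $W$, the NTK is
\[
H=\frac1{d_1}Y^\top Y+\frac1{d_1}\sum_{i=1}^{d_1}a_i^2K_i,\qquad K_i=\diag(\sigma'(X^\top\w_i))\,X^\top X\,\diag(\sigma'(X^\top\w_i)).
\]

\begin{assumption}\label{as:W}
The weights in $W$ and $\mathbf a$ are independent standard Gaussians, $n\to\infty$, and $d_1/n\to\infty$.
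\end{assumption}

\begin{assumption}\label{as:sigma}
There are constants $0<r_-\le r_+$ such that $r_-\le\|\x_\alpha\|\le r_+$ for all $\alpha$. The function $\sigma$ is fixed and measurable, and $\E\sigma(r_+\xi)^4<\infty$.
\end{assumption}

Put $|f|_4=\|f(r_+\xi)\|_{L^4}$. The density of $\w^\top\x_\alpha$ is at most $r_+/r_-$ times that of $r_+\xi$, so $\|f(\w^\top\x_\alpha)\|_{L^4}\le C|f|_4$. Let $\rho_{\alpha\beta}=\x_\alpha^\top\x_\beta/(\|\x_\alpha\|\|\x_\beta\|)$. The next condition is used only for statements about the whole spectrum.

\begin{assumption}\label{as:X}
There are a constant $B\ge1$ and positive integers $\ell=\ell_n$ such that
\[
\max_\alpha\sum_{\beta=1}^n|\rho_{\alpha\beta}|^\ell\le B,\qquad n^{1/\ell}\ge\frac{\log n}{B}.
\]
\end{assumption}

This holds with $\ell=2$ whenever $\|X\|=O(1)$, and with bounded $\ell$ for the data of \cite{WZ23}. It also holds whenever $\max_{\alpha\ne\beta}|\rho_{\alpha\beta}|\le C/\log n$, with $\ell=\lceil\log n/\log(C^{-1}\log n)\rceil$. For instance, independent uniform points on the sphere satisfy it with high probability as soon as $d_0\ge\log^3n$.

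We now describe the limiting objects; see \cite{MS17} for background. Let $\eta(D)=\sum_{a=1}^mV_a^*DV_a$ be a completely positive map on $M_n(\C)$. Its norm, with respect to the operator norm on $M_n(\C)$, is $\|\eta\|=\|\eta(\Id)\|$. Let $\mathsf l_1,\dots,\mathsf l_m$ be the left creation operators on the full Fock space $\mathcal T$ over $\C^m$, so that $\mathsf l_a^*\mathsf l_b=\delta_{ab}$. On $\C^n\otimes\mathcal T$ set
\[
L_\eta=\sum_aV_a\otimes\mathsf l_a,\qquad \cS_\eta=L_\eta+L_\eta^*.
\]
Then $L_\eta^*DL_\eta=\eta(D)$. We identify $\C^n$ with its tensor product with the vacuum, and write $\Pi$ for the projection onto it. For $z\in\C^+$, the matrix $G_\eta(z)=\Pi(z-\cS_\eta)^{-1}\Pi$ is the unique solution with negative definite imaginary part of
\begin{equation}\label{eq:dyson}
G^{-1}=z-\eta(G),
\end{equation}
see \cite{HRS07}. Define the probability measure $\mu_\eta$ by $\int(z-x)^{-1}d\mu_\eta(x)=\tr G_\eta(z)$. It is symmetric, and it dominates the spectral measure of $\cS_\eta$ at every vector of $\C^n$.

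For $\Sigma\succeq0$ let $\eta_\Sigma(D)=\tr(\Sigma D)\Sigma$. Then \eqref{eq:dyson} reads $G=(z+\beta\Sigma)^{-1}$ with $\beta=-\tr\Sigma G$, which are the equations of \cite[Theorem 4.1]{WZ24}. Thus $\mu_{\eta_\Sigma}=\mu_s\boxtimes\mu_\Sigma$, the free multiplicative convolution of the standard semicircle law with $\mu_\Sigma$. Finally, for a compactly supported probability measure $\nu$ on $[0,\infty)$, put
\[
\psi_\nu(\theta)=\theta^2\int\frac{x}{\theta-x}\,d\nu(x),\qquad\theta>\max\supp\nu.
\]

\section{Main results}

\subsection{Bulk, edges and outliers of the CK and NTK}
We begin with the eigenvalue distribution.

\begin{theorem}[Global law for arbitrary data]\label{thm:bulk}
Suppose Assumptions \ref{as:W} and \ref{as:sigma} hold.
\begin{enumerate}[(a)]
\item With $\eta_n(D)=\E[A_nDA_n]$, we have $d_L(\mu_{A_n},\mu_{\eta_n})\to0$ almost surely.
\item If $\|X\|^2=o(n)$, in particular if $\max_{\alpha\ne\beta}|\rho_{\alpha\beta}|\to0$, then $d_L(\mu_{A_n},\mu_s\boxtimes\mu_\Phi)\to0$ almost surely.
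\end{enumerate}
\end{theorem}

Under the hypotheses of \cite{WZ24}, the limit of $\mu_\Phi$ is given by \cite[Lemma 5.4]{WZ24}, and part (b) recovers their law for $A_n$. Our main result concerns all the eigenvalues. Since $\|\Phi\|$ can diverge under our assumptions, we allow a normalizing matrix $T$.

\begin{theorem}[Convergence of the spectrum]\label{thm:strong}
Suppose Assumptions \ref{as:W}, \ref{as:sigma} and \ref{as:X} hold. Let $T\in\R^{n\times n}$ be deterministic and symmetric, put $\Sigma=T\Phi T$, and assume $\|T\|+\|\Sigma\|=O(1)$. Then
\[
d_H\big(\spec(TA_nT),\ \supp(\mu_s\boxtimes\mu_\Sigma)\big)\xrightarrow{\P}0.
\]
In particular, $\lambda_{\max}(TA_nT)$ and $-\lambda_{\min}(TA_nT)$ are both equal to
\begin{equation}\label{eq:edge}
\Big(\inf_{\theta>\|\Sigma\|}\theta^2\tr\big[\Sigma(\theta-\Sigma)^{-1}\big]\Big)^{1/2}+o_\P(1).
\end{equation}
\end{theorem}

\begin{remark}
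In the setting of \cite{WZ24}, $\|\Phi\|$ is bounded and we can take $T=\Id$. The choice $T=(\Phi+\lambda)^{-1/2}$, with $\lambda>0$ fixed, is always admissible. If $\lambda_{\min}(\Phi)$ is bounded away from zero, then $T=\Phi^{-1/2}$ gives
\[
\Big\|\Phi^{-1/2}\,\frac{Y^\top Y}{d_1}\,\Phi^{-1/2}-\Id\Big\|=(2+o_\P(1))\sqrt{\frac n{d_1}}.
\]
\end{remark}

The hypotheses cannot be relaxed, in the following sense.

\begin{prop}[Optimality]\label{prop:sharp}\leavevmode
\begin{enumerate}[(a)]
\item Let $X=\Id_n$ and $\E\sigma(\xi)^2<\infty=\E\sigma(\xi)^4$. For some widths with $d_1/n\to\infty$, the smallest singular value of $A_n$ tends to infinity in probability.
\item Let $\sigma(t)=t^2$, and let the $\x_\alpha$ be unit vectors with all pairwise inner products equal to $\rho$. If $\rho\in(0,1)$ is fixed, the conclusion of Theorem \ref{thm:bulk}(b) fails.
\item In the example of (b), let $\rho=\rho_n\le1/2$ satisfy $\rho_n\log n\to\infty$. There are a projection $T$ with $\|T\Phi T\|\le2$ and widths with $d_1/n\to\infty$ such that $\|TA_nT\|\to\infty$ in probability.
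\end{enumerate}
\end{prop}

The measure in Theorem \ref{thm:strong} depends on $n$, and its support records the outliers created by individual eigenvalues of $\Phi$. For Gaussian data we can compute the extreme ones.

\begin{cor}[Outliers for Gaussian data]\label{cor:gauss}
Suppose Assumption \ref{as:W} holds. Let $X$ be independent of the weights, with i.i.d.\ $\N(0,1/d_0)$ entries, and let $n/d_0\to\gamma\in(0,\infty)$. Let $\sigma$ be Lipschitz with $\E\sigma(\xi)=0$ and $\E\sigma(\xi)^2=1$, and suppose it has a bounded second derivative or is affine on each side of the origin. Write $\zeta_k=\zeta_k(\sigma)$. Let $\nu$ be the law of $1-\zeta_1^2+\zeta_1^2\lambda$, where $\lambda$ has the Marchenko--Pastur law with mean $1$ and variance $\gamma$. Set
\[
\theta_*=\begin{cases}
1-\zeta_1^2+\zeta_1^2(1+\sqrt\gamma)^2,&\zeta_2^2\le(1+\gamma^{-1/2})\zeta_1^2,\\[3pt]
1-\zeta_1^2+\gamma\zeta_2^2+\dfrac{\zeta_1^2\zeta_2^2}{\zeta_2^2-\zeta_1^2},&\text{otherwise.}
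\end{cases}
\]
Then $\lambda_{\max}(A_n)$ and $-\lambda_{\min}(A_n)$ converge in probability to $\inf_{\theta>\theta_*}\psi_\nu(\theta)^{1/2}$. In the first case this is the right endpoint of $\supp(\mu_s\boxtimes\nu)$.
\end{cor}

\begin{remark}
For the centered and normalized ReLU, $\zeta_2^2=\zeta_1^2/\pi$. Hence no eigenvalue of $A_n$ stays beyond the edges of the bulk, whatever the value of $\gamma$. The simulation in \cite[Appendix B]{WZ24} centers the CK by an approximation of $\Phi$, so an eigenvalue beyond the edges there must come from that centering or from finite size.

Outliers do occur for other activations. If $\sigma$ is even, the bulk is $[-2,2]$, and the extreme eigenvalues leave it exactly when $\gamma\zeta_2^2>1$. They then converge to $\pm(1+\gamma\zeta_2^2)/\sqrt{\gamma\zeta_2^2}$. For the centered and normalized absolute value, the threshold is $\gamma=\pi-2$.
\end{remark}

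The same picture holds for the NTK.

\begin{theorem}[Spectrum of the NTK]\label{thm:ntk}
Let $\sigma$ be Lipschitz. Then Theorem \ref{thm:bulk}(b) holds with $\sqrt{d_1/n}\,(H-\E H)$ in place of $A_n$. So does Theorem \ref{thm:strong}, provided that in addition $\|T(\E H)T\|=O(1)$ and $\|X\|^2=o(n/\log n)$.
\end{theorem}

\subsection{A non-asymptotic estimate}
Our method also gives the following bound for arbitrary random vectors.

\begin{theorem}\label{thm:cov}
Let $2<q\le4$. Let $\y_1,\dots,\y_d$ be independent copies of a random vector $\y\in\R^n$ with $\Sigma=\E\y\y^\top\ne0$, and suppose $\|\bu^\top\y\|_{L^q}\le\kappa\|\bu^\top\y\|_{L^2}$ for all $\bu\in\R^n$. Put $r=\Tr\Sigma/\|\Sigma\|$. For every $t\ge1$, with probability at least $1-1/(tr)$,
\[
\Big\|\frac1d\sum_{i=1}^d\y_i\y_i^\top-\Sigma\Big\|\le C_q\,t\,\Big(\frac1d\max_{i\le d}\|\y_i\|^2+\kappa^2\|\Sigma\|\Big(\frac rd\Big)^{1-2/q}\Big),
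\]
where $C_q$ depends only on $q$.
\end{theorem}

For $\Sigma=\Id$ and $t=1$, this is \cite[Theorem 1]{Tik18} without the factor $\log^4(d/n)$. At $q=4$ it gives the rate $\sqrt{r/d}$, which \cite{Tik18,AZ26} obtain for $q>4$.

\subsubsection*{Organization of the paper}
Section \ref{sec:model} builds the operator model and proves Theorem \ref{thm:cov}. Section \ref{sec:general} derives results for general sample covariance matrices. We apply them to neural networks in Section \ref{sec:nn}. Corollary \ref{cor:gauss} and Proposition \ref{prop:sharp} are proved in Section \ref{sec:examples}. Three standard lemmas are proved in the appendix.

\section{An operator model for sums of rank-one matrices}\label{sec:model}

In this section $\z_1,\dots,\z_d\in\R^n$ are independent, and for some $R,\omega\in(0,1]$,
\begin{equation}\label{eq:hyp}
\|\z_i\|^2\le R,\qquad\Big\|\sum_i\E\|\z_i\|^2\z_i\z_i^\top\Big\|\le1,\qquad\sup_{\|\bu\|=1}\sum_i\E|\z_i^\top\bu|^4\le\omega^2.
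\end{equation}
By Minkowski's inequality, the last supremum is the same over real and over complex $\bu$. Set
\[
Z_i=\z_i\z_i^\top-\E\z_i\z_i^\top,\qquad M=\sum_iZ_i,\qquad\eta(D)=\sum_i\E Z_iDZ_i.
\]
From \eqref{eq:hyp} we have $\|\eta\|\le1$ and $\|\E Z_i^2\|\le\|\E\z_i\z_i^\top\|\le\omega$.

Let $\cF$ be the orthogonal direct sum, over $I\subset[d]$, of the spaces of square integrable $\C^n$-valued functions of $\z_I=(\z_i)_{i\in I}$. Let $\cF_k$ be the part with $|I|=k$, which we call level $k$. Thus $\cF_0=\C^n$, and matrices act on $\cF$ pointwise. Write $\E_i$ for integration in $\z_i$, and $Q_i=1-\E_i$. Define
\[
(Lf)_I=\sum_{i\in I}Z_if_{I\setminus i},\qquad(Nf)_I=\sum_{i\in I}Q_iZ_iQ_if_I,\qquad\cM=L+L^*+N.
\]
Here $(L^*f)_I=\sum_{i\notin I}\E_i[Z_if_{I\cup i}]$.

The subspace $\{f:\E_if_I=0\text{ whenever }i\in I\}$ is invariant under $L$, $L^*$ and $N$. By the Hoeffding decomposition, $f\mapsto\sum_If_I$ maps it unitarily onto $L^2(\z_1,\dots,\z_d;\C^n)$. This map turns $\cM$ into multiplication by $M$, because $Z_if_I=\E_i[Z_if_I]+Q_iZ_if_I$ for $i\in I$. Therefore
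\begin{equation}\label{eq:vac}
\E\,\bu^*h(M)\bu=\langle\bu,h(\cM)\bu\rangle
\end{equation}
for $\bu\in\C^n$ and continuous $h$. We work on the larger space $\cF$ so that we can multiply by indicator functions.

On low levels, $L$ nearly satisfies the same relation as $L_\eta$.

\begin{lemma}\label{lem:cross}
For $D\in M_n(\C)$, the operator $L^*DL-\eta(D)$ preserves $\cF_k$ and has norm at most $2k\omega\|D\|$ there. In particular, $\|L|_{\cF_k}\|^2\le1+2k\omega$.
\end{lemma}

\begin{proof}
Let $\|D\|=1$ and $f,g\in\cF_k$. Separating equal and distinct indices gives
\[
\langle Lg,DLf\rangle=\sum_{|I|=k}\Big\langle g_I,\sum_{i\notin I}\E[Z_iDZ_i]f_I\Big\rangle+\sum_{|U|=k-1}\ \sum_{\substack{i,j\notin U\\ i\ne j}}\E\big[g_{U\cup j}^*Z_iDZ_jf_{U\cup i}\big].
\]
Since $\|\E Z_iDZ_i\|\le\|\E Z_i^2\|\le\omega$, the first sum differs from $\langle g,\eta(D)f\rangle$ by at most $k\omega\|g\|\|f\|$.

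In the second sum fix $U$, and put $g_j=Q_jg_{U\cup j}$ and $f_i=Q_if_{U\cup i}$. Only $Z_i$ and $f_{U\cup i}$ depend on $\z_i$, so we may move the centering from the first to the second. The same applies to $\z_j$. The $(i,j)$ term is thus
\[
\E\big[(g_j^*\z_i)(\z_i^\top D\z_j)(\z_j^\top f_i)\big].
\]
Let $\hat\z=\z/\|\z\|$, with $\hat0=0$. We have $|\z_i^\top D\z_j|^2=|\z_i^\top D\hat\z_j|\|\z_i\|\cdot|\hat\z_i^\top D\z_j|\|\z_j\|$. By Cauchy--Schwarz, the sum over $i,j$ is bounded in modulus by
\[
\Big(\sum_{i\ne j}\E|\z_i^\top g_j|^2|\z_i^\top D\hat\z_j|\|\z_i\|\Big)^{1/2}\Big(\sum_{i\ne j}\E|\z_j^\top f_i|^2|\hat\z_i^\top D\z_j|\|\z_j\|\Big)^{1/2}.
\]
The vectors $g_j$ and $\hat\z_j$ do not depend on $\z_i$. For fixed $j$, \eqref{eq:hyp} therefore gives
\[
\sum_i\E_i|\z_i^\top g_j|^2|\z_i^\top D\hat\z_j|\|\z_i\|\le\Big(\sum_i\E_i|\z_i^\top g_j|^4\Big)^{1/2}\Big(\sum_i\E_i\|\z_i\|^2|\z_i^\top D\hat\z_j|^2\Big)^{1/2}\le\omega\|g_j\|^2
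\]
pointwise, and the other factor is bounded in the same way. Finally, $\sum_U\sum_{j\notin U}\E\|g_{U\cup j}\|^2=k\|g\|^2$. One more use of Cauchy--Schwarz bounds the second sum by $k\omega\|g\|\|f\|$.
\end{proof}

The norm of $N$ on level $p$ can be of order $pR$, and we need levels at least as high as $\log n$. To avoid this loss we introduce a second grading. Say that $i\ne j$ \textit{collide} if $|\z_i^\top\z_j|>\sqrt\omega$. Let $b(\z_I)$ be the least number of indices whose removal from $I$ leaves no collision. Then
\begin{equation}\label{eq:b}
b(\z_I)-b(\z_{I\setminus i})\in\{0,1\},
\end{equation}
and the difference is zero unless $i$ collides with another element of $I$.

Fix $p\ge1$. Let $\cM_p$ be the compression of $\cM$ to $\cF_{\le p}=\bigoplus_{k\le p}\cF_k$, and let $\cG_j\subset\cF_{\le p}$ consist of the functions supported on $\{b=j\}$. Define the multiplication operator $(\Lambda f)_I=\sum_{i\in I}\z_i\z_i^\top f_I$.

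\begin{lemma}\label{lem:grading}
On $\cF_{\le p}$ the following hold.
\begin{enumerate}[(a)]
\item $\|N-\Lambda\|\le3p\sqrt\omega$. The operator $\Lambda$ preserves $\cG_j$ and has norm at most $(j+1)R+p\sqrt\omega$ there.
\item $\cM_p$ is block tridiagonal with respect to $\bigoplus_j\cG_j$, and its off-diagonal blocks have norm at most $5p\sqrt\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As operators, $Q_iZ_iQ_i=Z_i-\E_iZ_i-Z_i\E_i$. Each of the last two terms has norm $\|\E Z_i^2\|^{1/2}\le\sqrt\omega$, and $\|Z_i-\z_i\z_i^\top\|\le\omega$. This proves the first claim. If $b(\z_I)=j$, the $j$ removed vectors contribute at most $jR$ to $\|\sum_{i\in I}\z_i\z_i^\top\|$. The Gram matrix of the others has norm at most $R+p\sqrt\omega$ by Gershgorin's theorem.

(b) By \eqref{eq:b}, adding, removing or resampling one vector changes $b$ by at most one, so $\cM_p$ is tridiagonal. Neither $L^*$ nor $\Lambda$ increases $b$. By (a) and self-adjointness, it remains to show that the part $L_1$ of $L$ that increases $b$ has norm at most $2p\sqrt\omega$ on each $\cF_k$ with $k<p$. For $f\in\cF_k$,
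\[
\|L_1f\|^2\le(k+1)\sum_{|I|=k}\sum_{j\in I}\sum_{i\notin I}\E\,\one\{|\z_i^\top\z_j|>\sqrt\omega\}\big(2|\z_i^\top f_I|^2+2\omega^2\|f_I\|^2\big).
\]
Bound the indicator by $|\z_i^\top\z_j|^2/\omega$ in the first term and by $|\z_i^\top\z_j|^4/\omega^2$ in the second. By \eqref{eq:hyp} and Cauchy--Schwarz, the sum over $i$ is at most $(2\omega+2\omega^2)\E\|f_I\|^2$. Hence $\|L_1f\|^2\le4k(k+1)\omega\|f\|^2$.
\end{proof}

A first consequence is a moment bound.

\begin{prop}\label{prop:moment}
For every integer $p\ge1$ and every $K\ge2\sqrt{1+2p\omega}+1+4p\sqrt\omega$,
\[
\E\Tr M^{2p}\le\big(K+10p\sqrt\omega\,e^{p/K}\big)^{2p-2}\sum_i\E\|\z_i\|^4.
\]
\end{prop}

\begin{proof}
By \eqref{eq:vac}, $\E\Tr M^{2p}=\sum_\alpha\|\cM_p^{p-1}L\be_\alpha\|^2$, where $(\be_\alpha)$ is the standard basis of $\C^n$. We have $L\be_\alpha\in\cF_1\subset\cG_0$ and $\sum_\alpha\|L\be_\alpha\|^2\le\sum_i\E\|\z_i\|^4$.

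Split $\cM_p$ into its diagonal and off-diagonal parts with respect to $(\cG_j)$. By Lemmas \ref{lem:cross} and \ref{lem:grading}, the first has norm at most $K+j\le Ke^{j/K}$ on $\cG_0\oplus\dots\oplus\cG_j$, and the second has norm at most $10p\sqrt\omega$. A product with $j$ off-diagonal factors, applied to $\cG_0$, never leaves $\cG_0\oplus\dots\oplus\cG_j$. Hence
\[
\|\cM_p^{p-1}|_{\cG_0}\|\le\sum_j\binom{p-1}j(10p\sqrt\omega)^jK^{p-1-j}e^{jp/K}=\big(K+10p\sqrt\omega\,e^{p/K}\big)^{p-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
Assume $\|\Sigma\|=1$. Minkowski's inequality gives $\E\|\y\|^q\le\kappa^qr^{q/2}$. For $j\ge0$ put $s_j=2^j\kappa^2d\,(r/d)^{1-2/q}$. By H\"older's inequality, for unit $\bu$ and $0\le a\le q$,
\begin{equation}\label{eq:holder}
d\,s_j^{-q/2}\,\E|\bu^\top\y|^a\|\y\|^{q-a}\le2^{-j}r^{1-a/2}.
\end{equation}
Let $M_j$ be the matrix $M$ built from $\z_i=s_j^{-1/2}\y_i\one\{\|\y_i\|^2\le s_j\}$. Since $\|\z_i\|\le1$ and $q\le4$, the cases $a=2$ and $a=q$ of \eqref{eq:holder} give \eqref{eq:hyp} with $R=1$ and $\omega=r^{-(q-2)/4}$. The case $a=0$ gives $\sum_i\E\|\z_i\|^4\le2^{-j}r$.

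Take $p=\lceil\log(er)\rceil$. If $K$ is large enough in terms of $q$, then $K$ is admissible in Proposition \ref{prop:moment} and $p\sqrt\omega\,e^{p/K}$ is bounded uniformly in $r\ge1$. Thus $\E\|M_j\|^{2p}\le C^{2p}2^{-j}r$ with $C=C(q)$, and
\[
\P\big(\sup_j\|M_j\|>eCt\big)\le2r(et)^{-2p}\le\frac1{tr}.
\]
Let $j$ be the least index with $s_j\ge\max_i\|\y_i\|^2$, so that $s_j\le s_0+2\max_i\|\y_i\|^2$. The case $a=2$ of \eqref{eq:holder} gives $d\,\|\E\y\y^\top\one\{\|\y\|^2>s_m\}\|\le s_m$ for every $m$. Therefore $\|\sum_i\y_i\y_i^\top-d\Sigma\|\le s_j(\|M_j\|+1)$, which proves the theorem.
\end{proof}

To locate the whole spectrum, we replace $\cM$ by an operator for which the estimates above hold on the entire space. We call $\tilde L$ an \textit{$\eps$-creation operator for $\eta$} if it is a bounded operator on $\C^n\otimes\mathcal K$, where $\mathcal K$ is a Hilbert space with a distinguished unit vector $\Omega$, and
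\[
\Pi\tilde L=0,\qquad\|\tilde L^*D\tilde L-\eta(D)\|\le\eps\|D\|\quad\text{for all }D\in M_n(\C).
\]
As before, $\Pi$ is the projection onto $\C^n\otimes\Omega\cong\C^n$.

\begin{prop}\label{prop:model}
For every integer $k\ge1$ there are $c_k,C_k>0$ such that the following holds if $\omega\le c_k$. There are a $4\omega^{3/4}$-creation operator $\tilde L$ for $\eta$ and a self-adjoint operator $\tilde M$ with
\[
\|\tilde M-\tilde L-\tilde L^*\|\le kR+8\omega^{1/4}
\]
such that, for all unit $\bu\in\C^n$ and $|t|\le\omega^{-1/8}$,
\begin{equation}\label{eq:unitary}
\big|\E\,\bu^*e^{itM}\bu-\langle\bu,e^{it\tilde M}\bu\rangle\big|\le C_k\,\omega^{k/8}.
\end{equation}
\end{prop}

\begin{proof}
Let $p=\lceil\omega^{-1/4}\rceil$ and write $\eta(D)=\sum_aV_a^*DV_a$. We work on $\cF_{\le p-1}\oplus(\cF_p\otimes\mathcal T)$, identifying $\cF_p$ with its tensor product with the vacuum. Words of length $m$ in $\mathcal T$ are placed on level $p+m$. Let $\tilde L=L$ on $\cF_{\le p-1}$ and $\tilde L=\sum_aV_a\otimes\mathsf l_a$ on $\cF_p\otimes\mathcal T$. This operator raises the level by one, so $\tilde L^*D\tilde L$ preserves each level. It equals $\eta(D)$ from level $p$ onward, and Lemma \ref{lem:cross} covers the lower levels.

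Set $\tilde M=\tilde L+\tilde L^*+N'$, where $N'=N-\Lambda\one\{b\ge k\}$ on $\cF_{\le p}$ and $N'=0$ on the higher levels. Lemma \ref{lem:grading}(a) gives $\|N'\|\le kR+4p\sqrt\omega$.

Let $\tilde M_p$ be the compression of $\tilde M$ to $\cF_{\le p}$. We first apply Lemma \ref{lem:duhamel} to the grading by levels, where the relevant off-diagonal blocks have norm at most $2$. This compares $\cM$ with $\cM_p$, and $\tilde M$ with $\tilde M_p$. Next, with respect to $(\cG_j)$, the operators $\cM_p$ and $\tilde M_p$ have the same off-diagonal blocks and the same compression to $\{b<k\}$. We apply Lemma \ref{lem:duhamel} to both, using Lemma \ref{lem:grading}(b). By \eqref{eq:vac}, the left side of \eqref{eq:unitary} is at most
\[
\frac{2(2|t|)^{p+1}}{(p+1)!}+\frac{2(5p\sqrt\omega|t|)^k}{k!}\le2(2e\omega^{1/8})^{p+1}+2(10\omega^{1/8})^k.
\]
This gives \eqref{eq:unitary} when $c_k$ is small enough.
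\end{proof}

\section{The spectrum of general centered sample covariance matrices}\label{sec:general}

We now compare $M$ with a free model. No concentration of quadratic forms is needed for this.

\begin{theorem}\label{thm:free}
Assume \eqref{eq:hyp}. Let $\eta'$ be completely positive with $\|\eta'\|\le1$ and $\|\eta-\eta'\|\le\eps\le10^{-3}$.
\begin{enumerate}[(a)]
\item For every integer $k\ge1$, with probability at least $1-C_kn\,\omega^{k/16}$,
\[
\max_{\lambda\in\spec M}\dist(\lambda,\supp\mu_{\eta'})\le kR+C(\omega^{1/16}+\eps^{1/6}),
\]
where $C$ is absolute and $C_k$ depends only on $k$.
\item Consider a sequence of such models, each with identically distributed $\z_i$, along which $R,\omega,\eps\to0$. For each fixed $\tau>0$,
\begin{equation}\label{eq:iso}
\sup_{\Im z=\tau}\ \sup_{\|\bu\|=1}\E\big|\bu^*\big((z-M)^{-1}-G_{\eta'}(z)\big)\bu\big|^2\to0.
\end{equation}
Moreover, $\sup_{E\in\supp\mu_{\eta'}}\dist(E,\spec M)\to0$ in probability.
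\end{enumerate}
\end{theorem}

When $\omega$ is a negative power of $n$, we can take $k$ constant in (a), so $R$ enters with no logarithm. The proof uses the following deterministic lemma.

\begin{lemma}\label{lem:stable}
Let $\eta'$ be completely positive with $\|\eta'\|\le1$, let $L$ be an $\eps$-creation operator for $\eta'$, and put $\cS=L+L^*$. For $z\in\C^+$ let $G=G_{\eta'}(z)$, $V=-\Im G/\Im z$ and $m=1+\|V\|$. If $32\eps m^3\le1$, then
\begin{equation}\label{eq:stable}
\|(z-\cS)^{-1}\|\le32m^{5/2},\qquad\|\Pi(z-\cS)^{-1}\Pi-G\|\le512\,\eps m^{11/2}.
\end{equation}
If $0<\eps\le3^{-6}$, then $\spec\cS$ lies within distance $3\eps^{1/6}$ of $\supp\mu_{\eta'}$.
\end{lemma}

\begin{proof}
Since $V=\Pi|z-\cS_{\eta'}|^{-2}\Pi$, we have
\begin{equation}\label{eq:V}
\|G\|^2\le\|V\|\le\dist(z,\supp\mu_{\eta'})^{-2}.
\end{equation}
Put $J=\Id+\eta'(V)$, so that $\Id\preceq J\preceq m\Id$. The imaginary part of \eqref{eq:dyson} gives $V=G^*JG=GJG^*$. Hence, for $F\in\{G,G^*\}$,
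\[
(FL)^*J(FL)=L^*VL\preceq\eta'(V)+\eps m\preceq J-\tfrac12.
\]
So $FL$ is a strict contraction for the norm $\|f\|_J=\langle f,Jf\rangle^{1/2}$, and $1-FL$ is invertible. Moreover,
\[
\tfrac12\|f\|^2\le\|f\|_J^2-\|FLf\|_J^2\le2m\|f\|\,\|(1-FL)f\|,
\]
so $\|(1-FL)^{-1}\|\le4m$. By \eqref{eq:dyson},
\[
\mathcal Y:=(1-L^*G)\,G^{-1}(1-GL)=z-\cS+\big(L^*GL-\eta'(G)\big).
\]
Thus $\|\mathcal Y^{-1}\|\le16m^{5/2}$ and $\|\mathcal Y-(z-\cS)\|\le\eps m^{1/2}$. Since $\Pi L=0$ and $\Pi$ commutes with $G$, we also have $\Pi\mathcal Y^{-1}\Pi=G$. A Neumann series and the resolvent identity give \eqref{eq:stable}.

Suppose $E\in\R$ is at distance at least $3\eps^{1/6}$ from $\supp\mu_{\eta'}$. By \eqref{eq:V}, $m\le2/(9\eps^{1/3})$ at every $z=E+i\tau$, so $32\eps m^3\le1$. The resolvent of $\cS$ stays bounded as $\tau\downarrow0$, and hence $E\notin\spec\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
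(a) By enlarging $C_k$ we may assume that $\omega$ is small in terms of $k$. Take $\tilde L$ and $\tilde M$ from Proposition \ref{prop:model}. Then $\tilde L$ is an $(\eps+4\omega^{3/4})$-creation operator for $\eta'$. By Lemma \ref{lem:stable}, $\spec\tilde M$ lies within $kR+C(\omega^{1/8}+\eps^{1/6})$ of $\supp\mu_{\eta'}$.

Let $s=\omega^{1/16}$ and fix a smooth probability density $\varphi$ supported in $[-1,1]$. Let $h$ be the convolution of $s^{-1}\varphi(\cdot/s)$ with the indicator of the $s$-neighborhood of $\spec\tilde M$. Then $0\le h\le1$, $h=1$ on $\spec\tilde M$, $h=0$ outside its $2s$-neighborhood, and $|\hat h(t)|\le C_k|\hat\varphi(st)|$. By Fourier inversion and \eqref{eq:unitary},
\begin{align*}
\E\Tr(1-h(M))&=\sum_\alpha\big(\langle\be_\alpha,h(\tilde M)\be_\alpha\rangle-\E\,\be_\alpha^*h(M)\be_\alpha\big)\\
&\le C_kn\Big(\frac{\omega^{k/8}}s+\int_{|t|>s^{-2}}|\hat\varphi(st)|\,dt\Big)\le C_kn\,\omega^{k/16}.
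\end{align*}
An eigenvalue outside the $2s$-neighborhood contributes $1$ to $\Tr(1-h(M))$, so Markov's inequality proves (a).

(b) Apply Proposition \ref{prop:model} with $k=1$. The formula $(z-x)^{-1}=-i\int_0^\infty e^{it(z-x)}dt$ and \eqref{eq:unitary} give
\[
\E\,\bu^*(z-M)^{-1}\bu=\langle\bu,(z-\tilde M)^{-1}\bu\rangle+o(1)=\langle\bu,(z-\tilde L-\tilde L^*)^{-1}\bu\rangle+o(1).
\]
By \eqref{eq:stable} with $m\le1+\tau^{-2}$, this equals $\bu^*G_{\eta'}(z)\bu+o(1)$, uniformly in $\bu$ and $z$.

For the variance, put $\mathcal R=(z-M)^{-1}$ and $\mathcal R_i=(z-M+\z_i\z_i^\top)^{-1}$. The matrix $\mathcal R_i$ is independent of $\z_i$, and
\[
\mathcal R-\mathcal R_i=(1+\z_i^\top\mathcal R\z_i)\,\mathcal R_i\z_i\z_i^\top\mathcal R_i.
\]
As the $\z_i$ are identically distributed, $\E|\z_i^\top\mathbf v|^4\le\omega^2\|\mathbf v\|^4/d$ for every $\mathbf v$. The Efron--Stein inequality now gives $\Var(\bu^*\mathcal R\bu)\le(1+\tau^{-1})^2\tau^{-4}\omega^2$. This proves \eqref{eq:iso}.

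Finally, let $E\in\supp\mu_{\eta'}\subset\spec\cS_{\eta'}$ and $z=E+i\tau$. Lemma \ref{lem:stable}, applied to $L_{\eta'}$ with $\eps=0$, gives $\tau^{-1}\le32m^{5/2}$. So some deterministic unit vector satisfies $\bu^*V\bu\ge(32\tau)^{-2/5}-1$. By \eqref{eq:iso}, with probability $1-o(1)$,
\[
\dist(E,\spec M)^{-2}\ge-\tau^{-1}\Im\bu^*(z-M)^{-1}\bu\ge(32\tau)^{-2/5}-2.
\]
Apply this on a $\tau$-net of $\supp\mu_{\eta'}\subset[-2,2]$ with $O(1/\tau)$ points, and then let $\tau\downarrow0$.
\end{proof}

Under a weak concentration condition, the free model is the deformed semicircle.

\begin{theorem}\label{thm:general}
Let $\y_1,\dots,\y_d$ be independent copies of $\y\in\R^n$, where $n\to\infty$ and $d/n\to\infty$. Suppose $\Sigma=\E\y\y^\top$ has bounded norm, and that for some fixed $a>0$ and every $\delta>0$,
\begin{gather}
\kappa_n:=\sup_{\|\bu\|=1}\E(\bu^\top\y)^4=O(n^{1-a}),\label{eq:c1}\\
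\Delta_n:=\sup_{\|\bu\|=1,\ \|D\|\le1}\frac1n\E\big[|\y^\top D\y-\Tr D\Sigma|\,(\bu^\top\y)^2\big]\to0,\label{eq:c2}\\
d\,\P\big(\|\y\|^2>\delta\sqrt{nd}\big)\to0.\label{eq:c3}
\end{gather}
Then $A=(nd)^{-1/2}\sum_i(\y_i\y_i^\top-\Sigma)$ satisfies $d_H(\spec A,\supp(\mu_s\boxtimes\mu_\Sigma))\to0$ in probability.
\end{theorem}

\begin{remark}\label{rem:var}
By Cauchy--Schwarz, $\Delta_n^2\le\kappa_nn^{-2}\sup_{\|D\|\le1}\Var(\y^\top D\y)$. For bounded $\kappa_n$, condition \eqref{eq:c2} therefore follows from the variance condition under which \cite[Theorem 4.1]{WZ24} proves the global law.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Choose $R\to0$ so slowly that $R\sqrt{d/n}\to\infty$ and the event $\mathcal B=\{\|\y\|^2>R\sqrt{nd}\}$ satisfies $d\,\P(\mathcal B)\to0$. Let $\z_i=(nd)^{-1/4}\y_i\one\{\|\y_i\|^2\le R\sqrt{nd}\}$. With probability $1-o(1)$ no vector is truncated, and then
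\[
\|A-M\|=\sqrt{d/n}\,\|\E\y\y^\top\one_{\mathcal B}\|\le\big(\kappa_nd\,\P(\mathcal B)/n\big)^{1/2}\to0.
\]
With $\tilde\Sigma=\E\y\y^\top\one_{\mathcal B^c}$, we have
\[
n\big(\eta(D)-\eta_\Sigma(D)\big)=\E\big[(\y^\top D\y-\Tr D\Sigma)\y\y^\top\big]-\E\big[(\y^\top D\y)\y\y^\top\one_{\mathcal B}\big]-\tilde\Sigma D\tilde\Sigma.
\]
Since $R\sqrt{d/n}\to\infty$, for large $n$ we have $\|\y\|^2\le2(\|\y\|^2-\Tr\Sigma)$ on $\mathcal B$. Hence
\begin{equation}\label{eq:etaclose}
\|\eta-\eta_\Sigma\|\le3\Delta_n+\|\Sigma\|^2/n.
\end{equation}
The second quantity in \eqref{eq:hyp} is at most $\|\Sigma\|^2+\Delta_n$, and the third is at most $\kappa_n/n$. After multiplying $\y$ by a small constant, Theorem \ref{thm:free} applies with $\eta'=\eta_\Sigma$ and $\omega=n^{-a/2}$. Part (a) with $k=\lceil64/a\rceil$ gives one inclusion, and part (b) gives the other.
\end{proof}

\section{Proof of Theorem \ref{thm:bulk}, Theorem \ref{thm:strong} and Theorem \ref{thm:ntk}}\label{sec:nn}

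In this section $d=d_1$ and $\y=\sigma(X^\top\w)$.

\begin{proof}[Proof of Theorem \ref{thm:bulk}]
Assumption \ref{as:sigma} gives $\E\|\y\|^4\le Cn^2$. So $\mu_{\eta_n}$ and $\mu_s\boxtimes\mu_\Phi$ have bounded second moments, and it suffices to compare Stieltjes transforms at each fixed $z$. Put $\tau=\Im z>0$.

Deleting $\y_i\y_i^\top$ from $Y^\top Y$ changes $\tr(z-A_n)^{-1}$ by at most
\[
\frac1n\min\Big\{\frac2\tau,\frac{\|\y_i\|^2}{\tau^2\sqrt{nd}}\Big\}.
\]
The Doob martingale of $\tr(z-A_n)^{-1}$ thus has increments $O(1/n)$, and its conditional variances have sum $O(1/n)$. By Freedman's inequality \cite{Fre75}, a fixed deviation from the mean has probability $O(e^{-cn})$. It remains to treat the mean.

To any random vector $\y$ with four moments we attach three numbers: $g_0(\y)=\E\tr(z-A_n)^{-1}$, $g_1(\y)=\tr G_{\eta_n}(z)$ and $g_2(\y)=\tr G_{\eta_\Phi}(z)$, where $A_n$, $\eta_n$ and $\Phi$ are built from $\y$. Note that $\eta_\Phi(D)=\E\,\Xi D\Xi$ for
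\[
\Xi=(2n)^{-1/2}\big(e^{i\vartheta}\y\y'^\top+e^{-i\vartheta}\y'\y^\top\big),
\]
where $\y'$ is an independent copy of $\y$ and $\vartheta$ is an independent uniform angle. Write $\|\y\|_{L^4}=(\E\|\y\|^4)^{1/4}$. By Lemma \ref{lem:perturb}, for $j=0,1,2$ and any deterministic orthogonal projection $P$,
\begin{equation}\label{eq:g}
|g_j(\y)-g_j(\tilde\y)|\le\frac{C\|\y-\tilde\y\|_{L^4}(\|\y\|_{L^4}+\|\tilde\y\|_{L^4})}{n\tau^2},\qquad|g_j(\y)-g_j(P\y)|\le\frac{4\tr(\Id-P)}\tau.
\end{equation}

Polynomials are dense for $|\cdot|_4$, so the first bound lets us assume that $\sigma$ is a polynomial. Fix $K$ and let $P$ be the spectral projection of $\Phi$ on $[0,K]$. Then $\tr(\Id-P)\le C/K$, so replacing $\y$ by $P\y$ costs $O(1/K)$. Hypercontractivity gives $\sup_{\|\bu\|=1}\E(\bu^\top P\y)^4\le CK^2$. Let $R=(n/d)^{1/4}$ and $\tilde\y=P\y\,\one\{\|P\y\|^2\le R\sqrt{nd}\}$. Since $\E\|\y\|^8\le Cn^4$, replacing $P\y$ by $\tilde\y$ costs $o(1)$.

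After multiplication by a constant, copies of $(nd)^{-1/4}\tilde\y$ satisfy \eqref{eq:hyp} with $\omega=n^{-1/2}$. So \eqref{eq:iso} with $\eta'=\eta$ gives $g_0(\tilde\y)-g_1(\tilde\y)\to0$. Letting $K\to\infty$ proves (a).

For (b), let $D$ be real symmetric with $\|D\|\le1$. The Gaussian Poincar\'e inequality and hypercontractivity give
\[
\Var(\y^\top D\y)\le4\|X\|^2\sum_\alpha\|\sigma'(\w^\top\x_\alpha)\|_{L^4}^2\|(D\y)_\alpha\|_{L^4}^2\le C\|X\|^2\,\E\|D\y\|^2=o(n^2).
\]
General $D$ reduce to this case by symmetrizing and taking real and imaginary parts. By Remark \ref{rem:var}, $\Delta_n\to0$ for the vector $P\y$. The bound \eqref{eq:etaclose} only used $R\sqrt{d/n}\to\infty$, so we may take $\eta'=\eta_{P\Phi P}$ in \eqref{eq:iso}. Thus $g_0(\tilde\y)-g_2(P\y)\to0$, and (b) follows from \eqref{eq:g}.
\end{proof}

We now impose Assumption \ref{as:X}. Increasing $\ell$ preserves its first inequality, so we take the largest $\ell$ allowed by the second. Then $\ell\sim\log n/\log\log n$, and $C^\ell=n^{o(1)}$ for each constant $C$. Put $\eps_n=B^2/\log n$ and $q_n=1/(4\eps_n)$, so that $\ell=o(q_n)$. Jensen's inequality gives
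\begin{equation}\label{eq:rho}
\max_\alpha\frac1n\sum_\beta|\rho_{\alpha\beta}|^j\le(B/n)^{j/\ell}\le\eps_n^j\quad(0\le j\le\ell),\qquad\|X\|^2\le r_+^2n\eps_n.
\end{equation}
The symmetric matrix $\Theta=(|\rho_{\alpha\beta}|^\ell)$ has row sums at most $B$, so $\|\Theta\|\le B$. Let $\xi_\alpha=\w^\top\x_\alpha/\|\x_\alpha\|$.

\begin{lemma}\label{lem:four}
For all $\bc\in\R^n$, we have $\|\bc^\top\y\|_{L^4}^2\le C^\ell(\bc^\top\Phi\bc+\|\bc\|^2)$.
\end{lemma}

\begin{proof}
The constant will depend on $\sigma$ only through an upper bound on $|\sigma|_4$. By approximation at fixed $n$, we may therefore assume that $\sigma$ is a polynomial. Let $F_\alpha$ be the part of degree at least $3\ell$ in the Hermite expansion of $y_\alpha$ in the variable $\xi_\alpha$. By hypercontractivity, $\|F_\alpha\|_{L^4}\le C^\ell$. The variable $\bc^\top\y-\sum_\alpha c_\alpha F_\alpha$ is the orthogonal projection of $\bc^\top\y$ onto the polynomials of degree less than $3\ell$. Its $L^4$ norm is thus at most $C^\ell(\bc^\top\Phi\bc)^{1/2}$.

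It remains to prove $\|\sum_\alpha c_\alpha F_\alpha\|_{L^4}\le C^\ell$ for unit $\bc$. The graph joining $\alpha\ne\beta$ when $|\rho_{\alpha\beta}|>1/6$ has degrees at most $6^\ell B$, so it can be colored with $C^\ell$ colors. By the triangle inequality we may assume that $\bc$ is supported on one color class. Since $\|\sum_\alpha c_\alpha^2F_\alpha^2\|_{L^2}\le C^\ell$, we only need to bound
\begin{equation}\label{eq:off}
\E\Big(\sum_{\alpha\ne\beta}c_\alpha c_\beta F_\alpha F_\beta\Big)^2.
\end{equation}
Each index occurs at most twice in a term of this expansion. The terms with two distinct indices contribute at most $C^\ell$.

For the others we use the diagram formula \cite{Jan97}, as in \cite{Taq77}. For $s\in\{3,4\}$ distinct indices $\alpha_1,\dots,\alpha_s$ and polynomials $f_1,\dots,f_s$,
\[
\E\prod_{i=1}^sf_i(\xi_{\alpha_i})=\sum_{(k_{ij})}\ \prod_i\zeta_{k_i}(f_i)\sqrt{k_i!}\ \prod_{i<j}\frac{\rho_{\alpha_i\alpha_j}^{k_{ij}}}{k_{ij}!},
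\]
where the sum is over nonnegative integers $k_{ij}=k_{ji}$, and $k_i=\sum_{j\ne i}k_{ij}$. Since $k_i!\le3^{k_i}\prod_{j\ne i}k_{ij}!$, each term is at most $\prod_i\|f_i(\xi)\|_{L^2}\prod_{i<j}(3|\rho_{\alpha_i\alpha_j}|)^{k_{ij}}$ in modulus. In our case $f_i(\xi_{\alpha_i})$ is $F_{\alpha_i}$ or $F_{\alpha_i}^2$, and $3|\rho_{\alpha_i\alpha_j}|\le1/2$.

Call a pair $\{i,j\}$ \textit{heavy} if $k_{ij}\ge\ell$. Summing geometric series, the terms in which all pairs of a given set $\mathcal E$ are heavy contribute at most $C^\ell\prod_{\{i,j\}\in\mathcal E}\Theta_{\alpha_i\alpha_j}$. In a nonzero term, an index that occurs once has $k_i\ge3\ell$, so it belongs to a heavy pair.

Let $\mathbf v=(|c_\alpha|)_\alpha$. With four distinct indices, the heavy pairs contain two disjoint pairs or three pairs with a common element. These terms contribute at most
\[
C^\ell\Big((\mathbf v^\top\Theta\mathbf v)^2+\sum_\alpha v_\alpha(\Theta\mathbf v)_\alpha^3\Big)\le C^\ell(B^2+B^3)
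\]
to \eqref{eq:off}. With three distinct indices, either the two simple indices form a heavy pair, or each forms one with the double index. These terms contribute at most
\[
C^\ell\sum_\alpha v_\alpha^2\big(\mathbf v^\top\Theta\mathbf v+(\Theta\mathbf v)_\alpha^2\big)\le C^\ell(B+B^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:norm}
Let $f$ be fixed with $|f|_4<\infty$. Then $\|f(X^\top\w)\|^2=U+U'$, where
\[
\|U\|_{L^{q_n}}\le Cn|f|_4^2,\qquad\|U'\|_{L^2}=o(\sqrt n),
\]
and $C$ does not depend on $f$.
\end{lemma}

\begin{proof}
Let $h_\alpha(t)=f(\|\x_\alpha\|t)^2$, and let $U_j$ be the component of $\sum_\alpha h_\alpha(\xi_\alpha)$ in the $j$-th Wiener chaos. Then
\[
\E U_j^2=\sum_{\alpha,\beta}\zeta_j(h_\alpha)\zeta_j(h_\beta)\rho_{\alpha\beta}^j.
\]
For $j<\ell$, hypercontractivity and \eqref{eq:rho} give $\|U_j\|_{L^{q_n}}\le Cn|f|_4^2(q_n\eps_n)^{j/2}=Cn|f|_4^2\,2^{-j}$. We take $U=\sum_{j<\ell}U_j$. The remainder satisfies
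\[
\E U'^2\le Bn\max_\alpha\sum_{j\ge\ell}\zeta_j(h_\alpha)^2\le Cn\inf_{\deg\pi<\ell}\|(f^2-\pi)(r_+\xi)\|_{L^2}^2,
\]
where the infimum is over polynomials. It tends to zero because $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
We check the hypotheses of Theorem \ref{thm:general} for $T\y$. Lemma \ref{lem:four} gives $\kappa_n\le C^\ell=n^{o(1)}$, which proves \eqref{eq:c1}.

Put $t=\sqrt{d/n}$. By Lemma \ref{lem:norm} and Markov's inequality,
\[
d\,\P\big(\|\y\|^2>2\delta\sqrt{nd}\big)\le nt^2\Big(\frac C{\delta t}\Big)^{q_n}+\frac{\E U'^2}{\delta^2n}.
\]
This tends to zero since $t\to\infty$ and $q_n=\log n/(4B^2)$. As $\|T\|=O(1)$, we obtain \eqref{eq:c3}.

For \eqref{eq:c2}, let $\chi=(\bu^\top T\y)^2$ with $\|\bu\|=1$. We have $\|\chi\|_{L^1}\le C$ and $\|\chi\|_{L^2}\le C^\ell$. By interpolation,
\[
\|\chi\|_{L^{\ell/(\ell-1)}}\le\|\chi\|_{L^1}^{1-2/\ell}\|\chi\|_{L^2}^{2/\ell}\le C.
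\]
So every random variable $F$ satisfies
\begin{equation}\label{eq:chi}
\E|F|\chi\le\min\{C\|F\|_{L^\ell},\ C^\ell\|F\|_{L^2}\}.
\end{equation}
Together with Lemma \ref{lem:norm}, this shows that for fixed $f$, uniformly in $\bu$,
\begin{equation}\label{eq:weighted}
\frac1n\E\|f(X^\top\w)\|^2\chi\le C|f|_4^2+o(1).
\end{equation}

Fix $\delta\in(0,1)$ and a bounded Lipschitz function $\phi$ with $|\sigma-\phi|_4\le\delta$. Put $\y'=\phi(X^\top\w)$. For $\|D\|\le1$ let $F=\y^\top TDT\y$ and $F'=\y'^\top TDT\y'$. Then $|F-F'|\le C\|\y-\y'\|(\|\y\|+\|\y'\|)$. By Cauchy--Schwarz and \eqref{eq:weighted},
\[
\frac1n\E\big(|F-F'|+\E|F-F'|\big)\chi\le C\delta+o(1).
\]
The function $F'$ is $C_\phi\sqrt n\|X\|$-Lipschitz in $\w$. Gaussian concentration and \eqref{eq:rho} give
\[
\|F'-\E F'\|_{L^\ell}\le C_\phi\,n\sqrt{\ell\eps_n}=o(n).
\]
By \eqref{eq:chi}, $\limsup\Delta_n\le C\delta$, and \eqref{eq:c2} follows. Theorem \ref{thm:general} now gives the Hausdorff convergence, and \eqref{eq:edge} follows from Lemma \ref{lem:edge}.
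\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ntk}]
The centered and normalized NTK is $A_n+\Gamma$, with
\[
\Gamma=(nd)^{-1/2}\sum_i(a_i^2K_i-\E K_i).
\]
We have $0\preceq K_i\preceq C\|X\|^2\Id$ and $\Tr K_i\le Cn$. So $\E\tr\Gamma^2\le C\|X\|^2/n\to0$, and the mean Stieltjes transforms of $A_n+\Gamma$ and $A_n$ differ by $o(1)$. Deleting the contribution $\y_i\y_i^\top+a_i^2K_i$ of one neuron changes $\tr(z-A_n-\Gamma)^{-1}$ by at most $C(\|\y_i\|^2/n+a_i^2)/\sqrt{nd}$. By Burkholder's inequality, its fourth central moment is $O(n^{-2})$. This proves the almost sure global law.

For the second claim, let $b=C\|X\|^2$ be a bound on $\|TK_iT\|$, and note that $\|\E TK_iT\|\le C$. With independent random signs $\epsilon_i$, for all integers $j\ge2$,
\[
\E(\epsilon_ia_i^2TK_iT)^j\preceq\tfrac12\,j!\,(2b)^{j-2}\,Cb\Id.
\]
Under this moment condition, the matrix Bernstein inequality \cite[Theorem 6.2]{Tro12} gives $\P(\|\sum_i\epsilon_ia_i^2TK_iT\|\ge s)\le2n\exp(-s^2/(2Cdb+4bs))$. By symmetrization,
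\[
\E\|T\Gamma T\|\le\frac{C(\sqrt{db\log n}+b\log n)}{\sqrt{nd}}\to0.
\]
The claim follows from Theorem \ref{thm:strong} and Weyl's inequality.
\end{proof}

\section{Proof of Corollary \ref{cor:gauss} and Proposition \ref{prop:sharp}}\label{sec:examples}

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
All limits here are in probability, and errors between matrices are measured in operator norm. With high probability, $\|X\|$ and $\sum_\alpha(\|\x_\alpha\|-1)^2$ are bounded, and the entries of $X^\top X-\Id$ are $O(\sqrt{\log n/n})$. Let $\mathbf m=(\|\x_\alpha\|-1)_\alpha$, and write $\odot$ for entrywise powers. By \cite[Lemma 5.2]{WZ24},
\[
\Phi=2\zeta_2^2\,\mathbf m\mathbf m^\top+\Id+\sum_{k=1}^3\zeta_k^2\big((X^\top X)^{\odot k}-\Id\big)+o(1).
\]
By \cite[Theorem 2.1]{EK10}, $(X^\top X)^{\odot2}=\Id+\one\one^\top/d_0+o(1)$ and $(X^\top X)^{\odot3}=\Id+o(1)$. The law of large numbers gives $\|\mathbf m\|^2\to\gamma/2$ and $\one^\top\mathbf m/\sqrt n\to0$. Hence
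\[
\Phi=(1-\zeta_1^2)\Id+\zeta_1^2X^\top X+\gamma\zeta_2^2P+o(1),
\]
where $P$ projects onto the span of $\one$ and $\mathbf m$. In particular, $\mu_\Phi\to\nu$.

The projection $P$ depends only on the lengths of the columns, which are independent of their directions. Resampling the lengths changes $X^\top X$ by $o(1)$ and produces a Wishart matrix independent of $P$. By \cite[Theorem 2.1]{BGN11}, for fixed $s\ge0$, the largest eigenvalue of $X^\top X+sP$ then tends to $s+s/(s-\gamma)$ if $s>\gamma+\sqrt\gamma$, and to $(1+\sqrt\gamma)^2$ otherwise. Taking $s=\gamma\zeta_2^2/\zeta_1^2$ gives $\|\Phi\|\to\theta_*$. If $\zeta_1=0$, this limit is immediate.

We apply Theorem \ref{thm:strong} conditionally on $X$, with $T=\Id$. The functions $\psi_{\mu_\Phi}$ converge to $\psi_\nu$ locally uniformly on $(\theta_*,\infty)$. They satisfy $\psi_{\mu_\Phi}(\theta)\ge\theta\tr\Phi$ and $\psi_{\mu_\Phi}(c\theta)\le c^2\psi_{\mu_\Phi}(\theta)$ for $c\ge1$. The first inequality keeps near-minimizers bounded. The second lets us move them away from $\theta_*$ at an arbitrarily small cost. So the infimum in \eqref{eq:edge} converges to $\inf_{\theta>\theta_*}\psi_\nu(\theta)$. In the first case $\theta_*=\max\supp\nu$, and Lemma \ref{lem:edge} identifies the limit.
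\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(a) Fix $n$ and let $d_1\to\infty$. The off-diagonal entries of $A_n$ have bounded variance. Each diagonal entry is a shift of $(nd_1)^{-1/2}S$, where $S$ is a sum of $d_1$ independent copies of $\sigma(\xi)^2$. Esseen's inequality \cite{Ess68} states that
\[
\sup_x\P(|S-x|\le\lambda)\le C\lambda\big(d_1\,\E\min\{F^2,\lambda^2\}\big)^{-1/2},
\]
where $F$ is the difference of two independent summands. Since $\E F^2=\infty$, the right side tends to zero for $\lambda=K\sqrt{d_1}$ and any fixed $K$. So the moduli of all diagonal entries, and hence of all eigenvalues, tend to infinity in probability. It remains to let $d_1$ grow fast enough with $n$.

(b) We can write $\w^\top\x_\alpha=\sqrt\rho\,\xi_0+\sqrt{1-\rho}\,\xi'_\alpha$ with independent standard Gaussians. Let $P=\Id-\one\one^\top/n$ and $\tilde\y=\y-\E[\y\,|\,\xi_0]$. Then $P\y=P\tilde\y$. Given $\xi_0$, the coordinates of $\tilde\y$ are i.i.d.\ and centered, with variance
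\[
v=4\rho(1-\rho)\xi_0^2+2(1-\rho)^2.
\]
We have $P\Phi P=(\E v)P$ and $\E v=2(1-\rho^2)$. So $\mu_s\boxtimes\mu_\Phi$ tends to the semicircle law of variance $(\E v)^2$.

On the other hand, the map $\eta_n$ built from $\tilde\y$ sends $\Id$ to $c_n\Id$, with $c_n=\E v^2+O(1/n)$. Its Dyson equation \eqref{eq:dyson} has a scalar solution, which gives the semicircle law of variance $c_n$. By \eqref{eq:g}, $g_1(\y)-g_1(\tilde\y)=O(1/n)$. Theorem \ref{thm:bulk}(a) now shows that $\mu_{A_n}$ tends to the semicircle law of variance $\E v^2>(\E v)^2$.

(c) Take $T=P$, $h=\sqrt{\rho_n\log n}$ and $d_1=\lceil nh\rceil$. With high probability some neuron has $\xi_0^2\ge\log n$, and so $v\ge2h^2$. Condition on the values of $\xi_0$ for all neurons and pick the first such neuron. The coordinates of its vector $\tilde\y$ have bounded conditional kurtosis by hypercontractivity. By Chebyshev's inequality, $\|P\y\|^2\ge nv/2\ge nh^2$ with high probability. Therefore
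\[
\lambda_{\max}(PA_nP)\ge\frac{nh^2}{\sqrt{nd_1}}-2\sqrt{\frac{d_1}n}\to\infty.\qedhere
\]
\end{proof}

\appendix
\section{Auxiliary lemmas}

The first lemma is a standard bound on the speed of propagation.

\begin{lemma}\label{lem:duhamel}
Let $\mathcal A$ be bounded, self-adjoint and block tridiagonal on $\bigoplus_{j\ge0}\mathcal H_j$, with $\|\mathcal A_{j+1,j}\|\le\beta$ for $j<k$. Let $\mathcal A^{(k)}$ be its compression to $\bigoplus_{j<k}\mathcal H_j$. For unit $\bu\in\mathcal H_0$,
\[
\|e^{it\mathcal A}\bu-e^{it\mathcal A^{(k)}}\bu\|\le(\beta|t|)^k/k!.
\]
\end{lemma}

\begin{proof}
We may assume $t\ge0$. By Duhamel's formula, the left side is at most $\beta\int_0^t\|P_{k-1}e^{is\mathcal A^{(k)}}\bu\|\,ds$, where $P_{k-1}$ projects onto $\mathcal H_{k-1}$. This settles $k=1$. For $k\ge2$ we have $P_{k-1}e^{is\mathcal A^{(k-1)}}\bu=0$. The induction hypothesis, applied to $\mathcal A^{(k)}$, then bounds the integrand by $(\beta s)^{k-1}/(k-1)!$.
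\end{proof}

\begin{lemma}\label{lem:perturb}
Fix $z$ with $\tau=\Im z>0$. For a square integrable Hermitian random matrix $\Xi$, let $g(\Xi)$ denote either $\E\tr(z-\Xi)^{-1}$, or $\tr G_\eta(z)$ with $\eta(D)=\E\,\Xi D\Xi$. In both cases, for every deterministic orthogonal projection $P$,
\[
|g(\Xi)-g(\Xi')|\le\tau^{-2}\big(\E\tr(\Xi-\Xi')^2\big)^{1/2},\qquad|g(\Xi)-g(P\Xi P)|\le4\tau^{-1}\tr(\Id-P).
\]
\end{lemma}

\begin{proof}
Consider the first choice of $g$. The first bound follows from the resolvent identity. For the second, the difference of the resolvents has norm at most $2/\tau$ and normalized rank at most $2\tr(\Id-P)$. Both arguments are valid in any von Neumann algebra with a tracial state.

For the second choice, write $\Xi=\sum_aV_a\varphi_a$ and $\Xi'=\sum_aV_a'\varphi_a$, with Hermitian coefficients and a common finite orthonormal family of real random variables $\varphi_a$. Then $\cS_\eta=\sum_aV_a\otimes(\mathsf l_a+\mathsf l_a^*)$. The vacuum state is tracial on the algebra generated by the $\mathsf l_a+\mathsf l_a^*$. The map $\Xi\mapsto\cS_\eta$ is linear, preserves the $L^2$ norm and commutes with compression by $P$. So the same arguments apply.
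\end{proof}

The last lemma is an instance of Lehner's formula \cite{Leh99}.

\begin{lemma}\label{lem:edge}
Let $\nu$ be a compactly supported probability measure on $[0,\infty)$, and let $E_+=\max\supp(\mu_s\boxtimes\nu)$. Then $E_+^2=\inf_{\theta>\max\supp\nu}\psi_\nu(\theta)$.
\end{lemma}

\begin{proof}
We may assume $\nu\ne\delta_0$. On $\bigoplus_{k\ge1}L^2(\nu)^{\otimes k}$, let $\phi$ be multiplication by the first variable, and let $\mathsf lf=1\otimes f$. Then $\mathsf l^*h(\phi)\mathsf l=\int h\,d\nu$. In the state given by $1\in L^2(\nu)$, the element $\mathsf l+\mathsf l^*$ is semicircular and free from $\phi$. So, with $L=\phi^{1/2}\mathsf l\phi^{1/2}$, the operator $\cS=L+L^*$ has law $\mu_s\boxtimes\nu$. Given $\theta>\max\supp\nu$, put $\beta=\psi_\nu(\theta)^{1/2}/\theta$ and $Z=\beta^{-1}(\theta-\phi)^{-1}$. Then
\[
\cS\preceq Z^{-1}+L^*ZL=\beta(\theta-\phi)+\beta\phi=\psi_\nu(\theta)^{1/2}.
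\]

For the converse, realize $\phi$ and $\cS$ in a von Neumann algebra with a faithful tracial state, where $\|\cS\|=E_+$. Let $G_z\in L^\infty(\nu)$ be the conditional expectation of $(z-\cS)^{-1}$ onto the algebra generated by $\phi$. The Dyson equation \cite{MS17} reads $(z-\beta x)G_z(x)=1$, with $\beta=\int xG_z\,d\nu$. By continuity it holds for real $z>E_+$, where $G_z$ is positive and bounded. Hence $\theta=z/\beta>\max\supp\nu$ and $z^2=\psi_\nu(\theta)$. Now let $z\downarrow E_+$.
\end{proof}

\end{document}
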